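# Optimal suppression of correlated noise in Gaussian memory channels by tapered splitters and Gaussian codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far Gaussian encoding and decoding can suppress the noise of a bosonic memory channel. We first modify the scheme of Jiang, Zhang, Ke and Fan, which uses two $N$-port splitters and phase flips, by giving the splitters a sine profile. The hardware is unchanged and no knowledge of the channel is needed, but the finite-size error falls from order $1/N$ to order $1/N^2$. We then solve the general problem. For an arbitrary multimode Gaussian channel, a semidefinite program in two real variables characterizes the one-mode channels that Gaussian codes can produce. For the lossy memory channel this gives the optimal codes, the optimal coherent-state fidelity and the optimal surviving entanglement at every $N\ge2$, and shows that the order $1/N^2$ cannot be improved. It also shows that a Gaussian code on many copies of a Gaussian channel never yields a one-mode channel of larger quantum capacity.

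## I. Introduction

When optical pulses follow each other faster than the medium relaxes, the noise acting on them is correlated [1]. A standard model is the lossy bosonic memory channel of Lupo, Giovannetti and Mancini [2]. Its correlations can be partly removed by unitaries placed around the channel [3], and correlated classical noise of known strength can be cancelled interferometrically [4]. Jiang, Zhang, Ke and Fan [5] proposed a scheme that needs no knowledge of the channel. A signal is divided equally among $N$ pulses, every second pulse is flipped in phase, and the receiver reverses these steps. They demonstrated gains in fidelity and entanglement numerically for $N=2,4$, and left the analysis of general channels open.

Better constructions exist when the channel is known. The singular modes of the transfer matrix turn a lossy memory channel into independent attenuators [2]. This decomposition has given capacities of fibres with memory [6], bounds at finite block length [7], and optimal time-limited pulses for pure loss, which are sinusoidal for a Lorentzian line [8]. Wu and Zhuang reduced a multimode Gaussian channel to additive-noise channels and then applied non-Gaussian grid-state codes [9]. These works do not determine the optimum over all Gaussian codes, which may use squeezing, amplification and feed-forward.

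On the converse side, there are several necessary conditions. Building on Ref. [10], Niset, Fiurášek and Cerf [11] showed that Gaussian codes on identical channels cannot reduce one quantity, the entanglement degradation. They asked whether a similar no-go theorem holds for the quantum capacity. A no-go theorem for linear oscillator codes under independent displacements appears in Ref. [12]. Gaussian extendibility [13] gives further constraints, and Ahmed and Smith recently used a fractional version to obtain a no-go theorem for Gaussian repeaters [14]. A criterion for post-processing alone is given in Ref. [15].

Here we place the conditions of Refs. [11,13] inside a two-parameter family and prove that this family is also sufficient. The result is the exact Gaussian optimum for protecting one mode against any Gaussian channel, and to our knowledge it is new. We also give a channel-independent circuit that improves on Ref. [5] for every $N\geq4$ and all parameters, and that converges at the best possible order.

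Section II describes the circuit and Sec. III its efficiency. Section IV derives the optimum over all Gaussian codes and applies it to fidelity and entanglement. Section V concludes, and two calculations are given in the appendices.

## II. The tapered scheme for suppressing correlated noise

### A. The encoding procedure

Let $w$ be a unit vector with $N$ positive entries. The signal $a_{\rm in}$ passes through a chain of beam splitters with amplitude reflectivities $r_i=w_i/(\sum_{j\ge i}w_j^2)^{1/2}$, whose free ports are in vacuum. Up to an overall sign, the resulting pulses are $d_{\rm in}=w\,a_{\rm in}$ plus vacuum modes orthogonal to $w$. Every second pulse then receives a phase $\pi$.

Reference [5] uses the flat profile below, and we propose the sine profile:

$$
w_k^{\rm flat}=\frac1{\sqrt N},\qquad w_k^{\sin}=\sqrt{\frac2{N+1}}\,\sin k\theta_0,\qquad \theta_0=\frac{\pi}{N+1}. \tag{1}
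$$

The latter is the classical window that maximizes $\sum_k w_kw_{k+1}$. It depends only on $N$.

### B. The memory channel

The channel of Ref. [2] has transmissivity $\eta$ and memory factor $\epsilon$, both in $(0,1)$. Put

$$
\rho=\sqrt{\eta\epsilon},\qquad c=(1-\epsilon)(1-\eta),\qquad c'=\epsilon(1-\eta).
$$

The $k$th output is

$$
d_{{\rm out},k}=\sqrt\eta\,d_{{\rm in},k}-\sqrt\epsilon(1-\eta)\sum_{j<k}\rho^{k-j-1}d_{{\rm in},j}-\sqrt c\sum_{j\le k}\rho^{k-j}e_j+\sqrt{c'}\rho^{k-1}m_1 . \tag{2}
$$

The environment modes $e_j$ and the initial memory $m_1$ are independent thermal modes with mean photon numbers $T$ and $T_m$. Reference [5] takes $T_m=0$.

Let $\xi_1,\dots,\xi_N$ be the standard basis, let $S$ be the shift $\xi_k\mapsto\xi_{k+1}$ with $S\xi_N=0$, and let $A=I+\rho S$. We include the phase flips on both sides of the channel and absorb signs into the $e_j$. Then $d_{\rm out}=Fd_{\rm in}+Ge+hm_1$, where

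$$
F=(\sqrt\eta\,I+\sqrt\epsilon\,S)A^{-1},\qquad G=\sqrt c\,A^{-1},\qquad h=\sqrt{c'}A^{-1}\xi_1. \tag{3}
$$

The loss matrix and the thermal-noise matrix are

$$
L=I-FF^{\mathsf T}=GG^{\mathsf T}+hh^{\mathsf T},\qquad \Theta=T\,GG^{\mathsf T}+T_m\,hh^{\mathsf T}. \tag{4}
$$

We also need

$$
M=(1+\rho^2)I+\rho(S+S^{\mathsf T}),\qquad \lambda(\theta)=1+\rho^2+2\rho\cos\theta,\qquad \ell(\theta)=\frac c{\lambda(\theta)}. \tag{5}
$$

The matrix $M$ has eigenvalues $\lambda(k\theta_0)$, $k=1,\dots,N$, with top eigenvector $w^{\sin}$. It satisfies $AA^{\mathsf T}=M-\rho^2\xi_1\xi_1^{\mathsf T}$.

### C. The decoding procedure

After undoing the flips, the receiver uses a second chain with reflectivities $u_i/(\sum_{j\le i}u_j^2)^{1/2}$ to extract $a_{\rm out}=u^{\mathsf T}d_{\rm out}$, where $u$ is a unit vector. The whole circuit is a thermal attenuator with amplitude transmission $\zeta$ and $n$ added thermal photons:

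$$
\zeta=u^{\mathsf T}Fw,\qquad n=u^{\mathsf T}\Theta u. \tag{6}
$$

The flat and sine schemes both take $u=w$.

## III. Efficiency over lossy bosonic memory channels

As $N\to\infty$, both schemes tend to

$$
\zeta_\infty=\frac{\sqrt\eta+\sqrt\epsilon}{1+\rho}=\sqrt{1-\ell(0)},\qquad n_\infty=T\ell(0).
$$

They do so at different rates. With $x=(-\rho)^N$, $\lambda_0=\lambda(\theta_0)$ and $w_1=w_1^{\sin}$, Appendix A gives

$$
\zeta_\infty-\zeta_{\rm flat}=\sqrt\epsilon(1-\eta)\frac{1-x}{N(1+\rho)^2}, \tag{7}
$$

$$
\zeta_\infty-\zeta_{\sin}=\sqrt\epsilon(1-\eta)\left[\frac{(1-\rho)(1-\cos\theta_0)}{(1+\rho)\lambda_0}+\frac{\rho w_1^2(1-\rho x)}{\lambda_0^2}\right]. \tag{8}
$$

**Theorem 1.** *For all $\eta,\epsilon,T,T_m$ and all $N\ge4$,*

$$
0<\zeta_\infty-\zeta_{\sin}\le q_N(\zeta_\infty-\zeta_{\rm flat}),\qquad 0\le n_{\sin}-n_\infty\le q_N(n_{\rm flat}-n_\infty),
$$

*where $q_N=2N\tan^2\frac{\pi}{2N+2}<1$ and $q_N\sim\pi^2/(2N)$.*

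The proof is in Appendix A. It also shows that no other splitting ratios with $u=w$, even ones tuned to the channel, improve $\zeta_{\sin}$ or $n_{\sin}$ by more than $O(N^{-3})$.

Since $\zeta$ is larger and $n$ is no larger, the output of the flat scheme can be produced from that of the sine scheme by attenuating and adding noise. The sine scheme is therefore at least as good by every measure that obeys data processing.

For the example $\eta=0.6$, $\epsilon=0.3$, $N=4$ of Ref. [5], Eqs. (7) and (8) give $\zeta_{\rm flat}^2\approx0.814$ and $\zeta_{\sin}^2\approx0.839$. The limit is $\zeta_\infty^2\approx0.862$.

## IV. The best suppression by Gaussian codes

We now allow any channel and any Gaussian code. The quadratures satisfy $[R_j,R_k]=i\Omega_{jk}$, and the vacuum has covariance matrix $I/2$. A Gaussian channel $\Phi=(X,Y)$ acts as $V\mapsto XVX^{\mathsf T}+Y$ and obeys $2Y\pm i(\Omega-X\Omega X^{\mathsf T})\ge0$ [16]. Fixed displacements can be undone and are omitted.

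A *Gaussian code* consists of a Gaussian encoder $(E,Y_E)$ and decoder $(D,Y_D)$, with no limit on energy. It turns $\Phi$ into $\Psi=(X',Y')$, where

$$
X'=DXE,\qquad Y'=Y_D+DYD^{\mathsf T}+DXY_EX^{\mathsf T}D^{\mathsf T}. \tag{9}
$$

For a one-mode channel $\Psi$ we call $\tau=\det X'$ the gain and $y=\sqrt{\det Y'}$ the noise.

For $(s,t)\in[-1,1]^2$ define

$$
H_\Phi(s,t)=2Y+i\left(s\,\Omega+t\,X\Omega X^{\mathsf T}\right),\qquad \mathcal K(\Phi)=\{(s,t):H_\Phi(s,t)\ge0\}. \tag{10}
$$

The set $\mathcal K$ is compact, convex and symmetric about the origin. By complete positivity it contains every point $(-t,t)$. Its diagonal $s=t$ determines the entanglement degradation of Ref. [11], and the point $(1-2/k,1)$ is the $k$-extendibility condition of Ref. [13].

**Lemma.** *A Gaussian code cannot increase the number of negative eigenvalues of $H(s,t)$. In particular, $\mathcal K(\Phi)\subseteq\mathcal K(\Psi)$.*

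*Proof.* By Eq. (9),

$$
H_\Psi=DH_\Phi D^{\mathsf T}+\left[2Y_D+is(\Omega-D\Omega D^{\mathsf T})\right]+DX\left[2Y_E-it(\Omega-E\Omega E^{\mathsf T})\right]X^{\mathsf T}D^{\mathsf T}.
$$

Each bracket is positive semidefinite when its parameter is $\pm1$, and hence for all values in between. Neither the map $H\mapsto DHD^{\mathsf T}$ nor the addition of a positive semidefinite matrix increases the number of negative eigenvalues. ∎

For one logical mode, these constraints are the only ones.

**Theorem 2.** *Let $\Phi$ be any Gaussian channel, and let*

$$
y_*(\tau)=\frac12\max_{(s,t)\in\mathcal K(\Phi)}(s+\tau t). \tag{11}
$$

*(a) Every one-mode channel produced from $\Phi$ by a Gaussian code has $y\ge y_*(\tau)$.*

*(b) Suppose $X\Omega X^{\mathsf T}\ne0$. Every one-mode Gaussian channel with $\tau\neq0$ and $y>y_*(\tau)$ is produced exactly by some Gaussian code. Every one with $y\ge y_*(\tau)$ is a limit of such channels.*

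*Proof.* (a) For one mode, $H_\Psi=2Y'+i(s+\tau t)\Omega$. This is positive semidefinite exactly when $2y\ge|s+\tau t|$, so the Lemma gives the claim.

(b) For a complex vector $z$ put

$$
a=-iz^\dagger\Omega z,\qquad b=-iz^\dagger X\Omega X^{\mathsf T}z,\qquad f(z)=z^\dagger Yz+\tfrac12|1-a|+\tfrac12|\tau-b|. \tag{12}
$$

We show that $\inf_zf(z)=y_*(\tau)$, and then turn $z$ into a code.

*Step 1: duality.* Since $z^\dagger H_\Phi z=2z^\dagger Yz-sa-tb$, we have

$$
2f(z)=\max_{|s|,|t|\le1}\left\{\operatorname{Tr}[H_\Phi(s,t)W]+s+\tau t\right\},\qquad W=zz^\dagger .
$$

The right side depends on $W$ only through its traces against the three Hermitian matrices $Y$, $i\Omega$ and $iX\Omega X^{\mathsf T}$.

Allowing arbitrary $W\ge0$ gives no new values, by a standard rank-reduction argument. If $W$ has rank at least two, the Hermitian matrices supported on its range form a real space of dimension at least four. Some nonzero $W'$ in this space therefore has all three traces equal to zero. Adding a suitable real multiple of $W'$ to $W$ preserves positivity and lowers the rank. Repeating this leads to rank at most one.

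The expression in braces is affine in $W$ and in $(s,t)$, and the square is compact and convex. Sion's minimax theorem [17] thus allows us to exchange $\inf_{W\ge0}$ and $\max_{s,t}$. The infimum over $W$ equals $s+\tau t$ on $\mathcal K(\Phi)$ and $-\infty$ elsewhere. Hence $\inf f=y_*(\tau)$.

*Step 2: the code.* Fix a target $(X_0,Y_0)$ with gain $\tau\ne0$ and noise $y>y_*(\tau)$. Because $b$ is a nonzero quadratic form, we can choose $z$ with $f(z)<y$ and $b\ne0$.

Let $D$ have the two rows $\sqrt2\operatorname{Re}z^{\mathsf T}$ and $\sqrt2\operatorname{Im}z^{\mathsf T}$. Then

$$
D\Omega D^{\mathsf T}=a\Omega,\qquad DX\Omega X^{\mathsf T}D^{\mathsf T}=b\Omega,\qquad \tfrac12\operatorname{Tr}DYD^{\mathsf T}=z^\dagger Yz .
$$

The first identity makes $(D,\frac12|1-a|I)$ a valid decoder.

Put $J=\operatorname{diag}(1,\operatorname{sgn}b)$. By the second identity, the rows of $JDX/\sqrt{|b|}$ form a canonical pair, so they are the first two rows of a symplectic matrix $\Sigma$. The encoder applies the one-mode channel

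$$
\left(JX_0/\sqrt{|b|},\ \tfrac12|1-\tau/b|\,I\right),
$$

which is valid because its gain is $\tau/b$. It then appends vacuum modes and applies $\Sigma^{-1}$. Since $DX\Sigma^{-1}=\sqrt{|b|}\,(J,0)$, the resulting channel is

$$
X'=X_0,\qquad Y'=DYD^{\mathsf T}+\tfrac12\left(|1-a|+|\tau-b|\right)I .
$$

Thus $\sqrt{\det Y'}\le\frac12\operatorname{Tr}Y'=f(z)<y$.

Now add classical noise until $\det Y'=y^2$. A one-mode symplectic map $\Sigma_1$ at the output then turns $Y'$ into $Y_0$. The symplectic map $(\Sigma_1X_0)^{-1}X_0$ at the input restores $X'=X_0$.

*Step 3: the boundary.* If only $y\ge y_*(\tau)$ is assumed, replace $Y_0$ by $Y_0+\delta I$. Replace $X_0$ by a nearby invertible matrix whose determinant differs by less than $\delta$. The noise rises by at least $\delta$, while $y_*$ changes by at most $\delta/2$. Apply Step 2 and let $\delta\to0$. ∎

Since $H$ of a product channel is a direct sum,

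$$
\mathcal K(\Phi_1\otimes\Phi_2)=\mathcal K(\Phi_1)\cap\mathcal K(\Phi_2). \tag{13}
$$

A Gaussian channel is entanglement breaking if and only if $Y=Y_1+Y_2$ with $2Y_1\ge\pm i\Omega$ and $2Y_2\ge\pm iX\Omega X^{\mathsf T}$ [18]. For such a channel $\mathcal K$ is the whole square. Free use of these channels, which model forward classical communication, therefore leaves $y_*$ unchanged. The case $X\Omega X^{\mathsf T}=0$ excluded in part (b) is entanglement breaking.

**Corollary.** *If $X\Omega X^{\mathsf T}\ne0$, every one-mode channel $\Psi$ produced by a Gaussian code from $\Phi^{\otimes m}$ is a limit of channels produced from a single copy of $\Phi$. For every Gaussian $\Phi$, the quantum capacities satisfy $Q(\Psi)\le Q(\Phi)$.*

*Proof.* By Eq. (13), $\Phi^{\otimes m}$ and $\Phi$ have the same $y_*$, so the first claim follows from Theorem 2.

Each channel produced from one copy has capacity at most $Q(\Phi)$. Convergence of $(X',Y')$ gives pointwise convergence of output characteristic functions, and hence trace-norm convergence of output states. The capacity is a supremum of normalized multi-use coherent informations with finite-dimensional reference systems. Each of these is continuous under this convergence [19]. Hence $Q$ is lower semicontinuous, and $Q(\Psi)\le Q(\Phi)$.

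If $X\Omega X^{\mathsf T}=0$, both channels are entanglement breaking and both capacities vanish. ∎

This answers the question of Ref. [11] for the codes defined there.

Two *different* independent channels can nevertheless help each other. A pure-loss channel of transmissivity $\eta$ has $\mathcal K=\{|s+\eta t|\le1-\eta\}$. A quantum-limited amplifier of gain $1/\eta$ has $\mathcal K=\{|\eta s+t|\le1-\eta\}$. Each alone has $y_*(1)=1-\eta$, whereas together they have $y_*(1)=(1-\eta)/(1+\eta)$.

### A. The optimal splitters for passive channels

Call a channel *passive* if $d_{\rm out}=Fd_{\rm in}+\text{noise}$, where $FF^\dagger\le I$ and the noise is phase-insensitive and Gaussian, with thermal matrix $\Theta\ge0$. This class contains Eq. (2), the fibres of Ref. [6], and correlated phase-insensitive classical noise. For complex $F$, the circuit of Sec. II includes phase shifters and extracts $u^\dagger d_{\rm out}$.

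Put $L=I-FF^\dagger$. In the basis of annihilation and creation operators, $2Y$ has the blocks $L+2\Theta$ and its complex conjugate. Hence $H_\Phi$ is unitarily equivalent to $H_+\oplus\overline{H_-}$, where

$$
H_\pm=(1\pm t)L+2\Theta\mp(s+t)I. \tag{14}
$$

For $s+t\ge0$, the block $H_-$ is automatically positive semidefinite. Let $\Lambda_1\le\dots\le\Lambda_N$ be the eigenvalues of $L+\Theta$.

**Theorem 3.** *Let $\Phi$ be passive with $F\neq0$.*

*(a) For every $\tau>0$, the optimum $y_*(\tau)$ is approached by the two-splitter circuit with one phase-insensitive amplifier or attenuator at each end. Moreover, $y_*(1)=\min\{1,\Lambda_1\}$.*

*(b) For $y<1$ and $k\le N$, the $k$-mode channel $(I,yI)$ is produced by a Gaussian code if and only if $y\ge\Lambda_k$.*

*Proof.* (a) Repeat Step 1 with $z$ restricted to the block $H_+$. This gives the maximum of $(s+\tau t)/2$ over the points with $H_+\ge0$. A point with $s+t<0$ is dominated by $(-t,t)\in\mathcal K$, and the remaining points lie in $\mathcal K$. The maximum is therefore still $y_*(\tau)$.

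On this block,

$$
f=z^\dagger(L/2+\Theta)z+\tfrac12\left|1-\|z\|^2\right|+\tfrac12\left|\tau-\|F^\dagger z\|^2\right|,
$$

and by continuity we may assume $F^\dagger z\ne0$. This is the noise of the circuit with $u\propto z$ and $w\propto F^\dagger z$, preceded by gain $\tau/\|F^\dagger z\|^2$ and followed by gain $\|z\|^2$.

For $\tau=1$, the condition $H_+\ge0$ gives $s+t\le2\Lambda_1$. The value $2\min\{1,\Lambda_1\}$ is reached at $t=1$.

(b) Suppose $y<y'<\min\{1,\Lambda_k\}$ and take $(s,t)=(2y'-1,1)$. The target then has $k$ negative eigenvalues, whereas by Eq. (14) $\Phi$ has at most $k-1$. The Lemma rules this out.

For sufficiency we use pre-amplification, as in Ref. [9]. In the span of the lowest $k$ eigenvectors of $L+\Theta$, choose an orthonormal basis $u_j$ with $u_i^\dagger FF^\dagger u_j=b_j\delta_{ij}$. Here $0<b_j\le1$, because $\Lambda_k<1$. Amplify the $j$th signal by $1/b_j$ and send it in the mode $F^\dagger u_j/\sqrt{b_j}$. These modes are orthonormal. The outputs $u_j^\dagger d_{\rm out}$ have unit gain and noise matrix $[u_i^\dagger(L+\Theta)u_j]\le\Lambda_kI$. Classical noise raises this to $yI$. ∎

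For the memory channel (2), Eq. (4) gives, for $t>-1$,

$$
(1+t)L+2\Theta=(2T+1+t)\left(GG^{\mathsf T}+\beta_t\,hh^{\mathsf T}\right),\qquad \beta_t=\frac{2T_m+1+t}{2T+1+t}. \tag{15}
$$

Let $\ell_1(\beta)\le\ell_2(\beta)\le\cdots$ be the eigenvalues of $GG^{\mathsf T}+\beta hh^{\mathsf T}$. A point with $s+t\ge0$ and $t>-1$ then lies in $\mathcal K$ exactly when

$$
s+t\le(2T+1+t)\,\ell_1(\beta_t). \tag{16}
$$

**Theorem 4.** *For $N\ge2$, $\beta\ge0$ and $1\le k<N$,*

$$
\ell\!\left(\frac{k\pi}{N+1}\right)\le\ell_k(\beta)\le\ell\!\left(\frac{k\pi}{N}\right). \tag{17}
$$

*Furthermore $\ell_1(\beta)=\ell(\theta)$, where $\theta$ is the unique root in $\left(\frac\pi{N+1},\frac\pi N\right)$ of*

$$
\rho\sin(N+1)\theta+\left[\rho^2+\frac{\beta\epsilon}{1-\epsilon}\lambda(\theta)\right]\sin N\theta=0. \tag{18}
$$

*With $v_j=\sin(N+1-j)\theta$, the corresponding eigenvector $u$ and its matched encoder $w\propto F^{\mathsf T}u$ are*

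$$
u_j\propto v_j+\rho\,v_{j+1},\qquad w_j\propto\sqrt\eta\,v_j+\sqrt\epsilon\,v_{j+1}. \tag{19}
$$

*Proof.* For $l\ge0$,

$$
A\left(GG^{\mathsf T}+\beta hh^{\mathsf T}-lI\right)A^{\mathsf T}=(cI-lM)+(\beta c'+l\rho^2)\,\xi_1\xi_1^{\mathsf T}. \tag{20}
$$

The number of negative eigenvalues of this matrix counts the $\ell_k(\beta)$ below $l$. It is at most the number for $cI-lM$. It is at least the number for the restriction to $\xi_1^\perp$, on which $M$ becomes the same tridiagonal matrix of size $N-1$. This proves Eq. (17).

For $l=\ell(\theta)$ we have $(cI-lM)v=l\rho\sin[(N+1)\theta]\,\xi_1$. So $v$ is in the kernel of (20) exactly when Eq. (18) holds. The left side of Eq. (18) is positive at $\pi/(N+1)$ and negative at $\pi/N$, so a root exists. Since $\ell_2(\beta)\ge\ell(2\pi/(N+1))>\ell(\pi/N)$, every such root gives $\ell_1(\beta)$, and the root is unique.

Finally, $u\propto A^{\mathsf T}v$, and $F^{\mathsf T}A^{\mathsf T}v=(\sqrt\eta\,I+\sqrt\epsilon\,S^{\mathsf T})v$. ∎

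A single thermal attenuator of loss $l$ and occupation $T$ obeys Eq. (16) with $l$ in place of $\ell_1$. For sending one mode with Gaussian codes, $N$ uses of the memory channel are therefore worth at least one attenuator of loss $\ell(\pi/N)$, and at most one of loss $\ell(\pi/(N+1))$.

### B. The fidelity for coherent states

A passive circuit with parameters $(\zeta,n)$ transmits $|\alpha\rangle$ with fidelity

$$
\mathcal F(\alpha)=\frac1{1+n}\exp\left[-\frac{(1-\zeta)^2|\alpha|^2}{1+n}\right].
$$

This increases with $\zeta$, and it decreases with $n$ as long as $(1-\zeta)^2|\alpha|^2\le1+n$. By Theorem 1, the sine scheme beats the flat scheme whenever $(1-\zeta_{\sin})^2|\alpha|^2\le1$.

To compare all codes we take the worst case over $\alpha$, since a known coherent state could simply be prepared by the receiver. The worst-case fidelity vanishes unless $X'=I$. In that case it equals $\det(I+Y')^{-1/2}\le1/(1+y)$, with equality for $Y'=yI$. Theorems 2–4 then give the supremum over all Gaussian codes:

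$$
\mathcal F_{\rm opt}=\frac1{1+\min\{1,\Lambda_1\}},\qquad \Lambda_1=(T+1)\,\ell_1\!\left(\frac{T_m+1}{T+1}\right). \tag{21}
$$

When $\Lambda_1<1$, it is attained by the splitters (19) and one pre-amplifier.

Put $y_\infty=(T+1)\ell(0)$ and assume $y_\infty<1$. Equation (17) gives

$$
\Lambda_1=y_\infty\left[1+\frac{\pi^2\rho}{(1+\rho)^2N^2}+O(N^{-3})\right]. \tag{22}
$$

A passive circuit preceded by gain $1/\zeta^2$ has noise $y=1-\zeta^2+n$. To bring this within $\delta$ of $y_\infty$, the flat scheme needs of order $1/\delta$ channel uses, by Eq. (7). The sine scheme needs of order $1/\sqrt\delta$, by Theorem 1. By Eq. (22), every Gaussian code needs at least that order.

The gain can also be spent on rate. By Eq. (17), $\Lambda_k-y_\infty=O(k^2/N^2)$. With known channel parameters, Theorem 3(b) thus sends of order $\sqrt N$ modes at the noise level that the flat scheme reaches for one.

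### C. The survival of entanglement

As in Ref. [5], we send one half of a two-mode squeezed vacuum $\sqrt{1-\mu^2}\sum_j\mu^j|jj\rangle$, with $0<\mu<1$. Let $\tilde d_-$ be the least symplectic eigenvalue of the partially transposed output covariance matrix. The output is entangled exactly when $2\tilde d_-<1$ [20]. Put

$$
C=\frac{1+\mu^2}{1-\mu^2},\qquad t_\sigma=\frac{C\sigma-1}{C-\sigma}.
$$

**Theorem 5.** *For a passive channel with invertible $F$, the minimum of $\min\{1,2\tilde d_-\}$ over all Gaussian codes is*

$$
\sigma_*=\max\{\sigma\in[0,1]:(\sigma,t_\sigma)\in\mathcal K(\Phi)\}. \tag{23}
$$

*It is attained by two splitters alone, with $u$ a lowest eigenvector of $(1+t_{\sigma_*})L+2\Theta$ and $w\propto F^\dagger u$. Some Gaussian code preserves entanglement if and only if $\Lambda_1<1$.*

*Proof.* Appendix B shows that, for $0\le\sigma\le1$, the inequality $2\tilde d_-\ge\sigma$ is equivalent to

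$$
H_\Psi(\sigma,t_\sigma)+\gamma X'(I+i\Omega)X'^{\mathsf T}\ge0, \tag{24}
$$

where $\gamma\ge0$. Since $I+i\Omega\ge0$, the Lemma gives $2\tilde d_-\ge\sigma_*$ for every code.

The function $\sigma+t_\sigma$ is increasing and vanishes at $\sigma_0=(1-\mu)/(1+\mu)$. Since $(\sigma_0,-\sigma_0)\in\mathcal K$, we have $\sigma_*\ge\sigma_0$. If $\sigma_*=1$, every code attains the minimum.

Otherwise take $\sigma_*<\sigma\le1$. Then $\sigma+t_\sigma>0$ and $(\sigma,t_\sigma)\notin\mathcal K$, so $H_+(\sigma,t_\sigma)$ has a negative eigenvalue. Let $u$ be a lowest eigenvector and $w\propto F^\dagger u$. The circuit has $X'=\zeta I$ and $Y'=yI$, with

$$
\zeta^2=1-u^\dagger Lu,\qquad 2y=u^\dagger(L+2\Theta)u.
$$

On the kernel of $I+i\Omega$, the left side of (24) equals

$$
2y-\sigma-t_\sigma\zeta^2=u^\dagger H_+u<0.
$$

Hence $2\tilde d_-<\sigma$. Letting $\sigma\downarrow\sigma_*$ and taking a limit point of $u$ proves attainment.

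Finally, $t_1=1$, and $(1,1)\notin\mathcal K$ exactly when $\Lambda_1<1$. ∎

For the memory channel, $\sigma_*$ is found from Eqs. (16) and (18), and the optimal splitters are those of Eq. (19) with $\beta=\beta_{t_{\sigma_*}}$. Squeezers, amplifiers and Gaussian feed-forward give no further gain in entanglement.

## V. Summary

A sine profile reduces the finite-size error of the splitter and phase-flip scheme from order $1/N$ to order $1/N^2$. It needs no extra components and no knowledge of the channel, and no Gaussian code converges at a faster order.

More generally, the planar set $\mathcal K(\Phi)$ determines exactly what Gaussian codes can do for one mode sent through any Gaussian channel. For passive channels, two splitters and at most two one-mode amplifiers or attenuators approach the optimum. For the lossy memory channel, the optimal splitting ratios, fidelity and entanglement follow from one trigonometric equation.

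The exactly optimal codes depend on the channel parameters, and the optimality statements concern deterministic Gaussian codes. Non-Gaussian codes such as those of Ref. [9] are not subject to these limits. A complete characterization for several logical modes, beyond Theorem 3(b), remains open.

## Appendix A: Proof of Theorem 1

Let $u=w$ be real. Define the Kac–Murdock–Szegő matrix [21] $B_{jk}=(-\rho)^{|j-k|}$, and put

$$
p=w^{\mathsf T}Bw,\qquad \kappa=w^{\mathsf T}B\xi_1=w^{\mathsf T}A^{-1}\xi_1.
$$

From Eq. (3), $F=\sqrt\eta\,I+\sqrt\epsilon(1-\eta)SA^{-1}$. Summing geometric series gives

$$
SA^{-1}+(SA^{-1})^{\mathsf T}=\frac{I-B}{\rho},\qquad A^{-1}A^{-\mathsf T}=\frac{B-\rho^2B\xi_1\xi_1^{\mathsf T}B}{1-\rho^2}.
$$

Therefore

$$
\zeta_\infty-\zeta=\frac{\sqrt\epsilon(1-\eta)}{(1+\rho)^2}\,\Delta,\qquad n-n_\infty=\frac{Tc\rho}{(1+\rho)^2}\,\Gamma+T_mc'\kappa^2, \tag{A1}
$$

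where

$$
\Delta=\frac{(1+\rho)^2}{2\rho}\left(p-\frac{1-\rho}{1+\rho}\right),\qquad \Gamma=\frac1\rho\left[\frac{1+\rho}{1-\rho}\,(p-\rho^2\kappa^2)-1\right].
$$

**Flat profile.** Direct summation gives

$$
p=\frac{1-\rho}{1+\rho}+\frac{2\rho(1-x)}{N(1+\rho)^2},\qquad \kappa_{\rm flat}=\frac{1-x}{\sqrt N(1+\rho)}.
$$

Hence

$$
\Delta_{\rm flat}=\frac{1-x}N,\qquad \Gamma_{\rm flat}=\frac{(1-x)(2-\rho+\rho x)}{N(1-\rho^2)}. \tag{A2}
$$

**Sine profile.** We use

$$
(1-\rho^2)B^{-1}=M-\rho^2\left(\xi_1\xi_1^{\mathsf T}+\xi_N\xi_N^{\mathsf T}\right). \tag{A3}
$$

Together with $Mw=\lambda_0w$ and $w_N=w_1$, this gives

$$
\lambda_0Bw=(1-\rho^2)w+\rho^2w_1B(\xi_1+\xi_N).
$$

Taking inner products with $\xi_1$ and with $w$, we obtain

$$
\kappa_{\sin}=\frac{w_1(1-\rho x)}{\lambda_0},\qquad p=\frac{1-\rho^2+2\rho^2w_1\kappa_{\sin}}{\lambda_0}.
$$

It follows that

$$
\Delta_{\sin}=\frac{(1-\rho^2)(1-\cos\theta_0)}{\lambda_0}+\frac{\rho(1+\rho)^2w_1^2(1-\rho x)}{\lambda_0^2}, \tag{A4}
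$$

$$
\Gamma_{\sin}=\frac{2(1-\cos\theta_0)}{\lambda_0}+\frac{\rho(1+\rho)^2w_1^2}{\lambda_0^2}\sum_{j=0}^N\rho^{2j}. \tag{A5}
$$

Both are positive. Equations (A1), (A2) and (A4) give Eqs. (7) and (8).

**Comparison.** Put $\omega=\tan^2(\theta_0/2)$, so that $q_N=2N\omega$. Since $\lambda_0\ge(1+\rho)^2\cos^2(\theta_0/2)$,

$$
\frac{1-\cos\theta_0}{\lambda_0}\le\frac{2\omega}{(1+\rho)^2},\qquad \frac{w_1^2}{\lambda_0^2}\le\frac{8\omega}{(N+1)(1+\rho)^4}\le\frac{2\omega}{(1+\rho)^4}.
$$

From $x\le\rho$ we get $1-\rho\le1-x$ and $1-\rho x\le(1+\rho)(1-x)$. Hence

$$
\Delta_{\sin}\le2\omega(1-x)=q_N\Delta_{\rm flat},\qquad \kappa_{\sin}^2\le q_N\kappa_{\rm flat}^2 .
$$

Next, $\frac1{N+1}\sum_{j=0}^N\rho^{2j}\le\frac{1+3\rho^2}4$, so

$$
\Gamma_{\sin}\le2\omega\,\frac{2+\rho+3\rho^3}{(1+\rho)^2}\le2\omega(2-\rho+\rho^2).
$$

The last step uses $(1+\rho)^2(2-\rho+\rho^2)=2+3\rho+\rho^2+\rho^3+\rho^4$.

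For even $N\ge4$, Eq. (A2) gives $N\Gamma_{\rm flat}\ge(1+\rho^2)(2-\rho)$. For odd $N$, it gives

$$
N\Gamma_{\rm flat}\ge\frac{(1-\rho)+(1-\rho^{N+1})}{1-\rho^2}\ge\frac1{1+\rho}+1+\rho^2.
$$

Both lower bounds are at least $2-\rho+\rho^2$. Thus $\Gamma_{\sin}\le q_N\Gamma_{\rm flat}$, and Eq. (A1) gives the inequalities of the theorem.

The sequence $q_N$ decreases, because $(N+1)\tan\frac\pi{2N+2}$ and $N/(N+1)^2$ both decrease. Also $q_4=8\tan^2(\pi/10)<0.85$. This completes the proof.

**Other profiles.** For any real unit vector $w$, Eq. (A3) and $M\le\lambda_0I$ give $p\ge(1-\rho^2)/\lambda_0$. Likewise, $AA^{\mathsf T}\le\lambda_0I$ gives $n\ge Tc/\lambda_0$. The sine profile exceeds these two bounds only by terms of order $w_1^2=O(N^{-3})$, as claimed in Sec. III.

## Appendix B: Derivation of Eq. (24)

With $Z=\operatorname{diag}(1,-1)$, the output covariance matrix is given by

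$$
2V'=\begin{pmatrix}CX'X'^{\mathsf T}+2Y'&\sqrt{C^2-1}\,X'Z\\ \sqrt{C^2-1}\,ZX'^{\mathsf T}&CI\end{pmatrix}.
$$

By Williamson's theorem, $2\tilde d_-\ge\sigma$ is equivalent to $2V'+i\sigma[\Omega\oplus(-\Omega)]\ge0$.

For $0\le\sigma\le1<C$, the lower block $CI-i\sigma\Omega$ is positive definite, with inverse $(CI+i\sigma\Omega)/(C^2-\sigma^2)$. Using $Z\Omega Z=-\Omega$, its Schur complement is

$$
2Y'+i\sigma\Omega+X'\,\frac{C(1-\sigma^2)I+i\sigma(C^2-1)\Omega}{C^2-\sigma^2}\,X'^{\mathsf T}.
$$

Put $\gamma=C(1-\sigma^2)/(C^2-\sigma^2)\ge0$. The identity

$$
\sigma(C^2-1)-C(1-\sigma^2)=(C\sigma-1)(C+\sigma)
$$

shows that the matrix between $X'$ and $X'^{\mathsf T}$ equals $\gamma(I+i\Omega)+it_\sigma\Omega$. This is Eq. (24).
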